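\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}

\newcommand{\R}{{\bf R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\St}{\operatorname{St}}

\title{A POLYNOMIAL MACAULAY INEQUALITY FOR ARBITRARY CONVEX POLYTOPES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the toric $g$-numbers of every $d$-dimensional convex
polytope satisfy $g_{k+1} \leq c_k (d+4)\, g_k^{4k-1}$, where $c_k$ depends
only on $k$. This establishes the qualitative form of Stanley's
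$M$-sequence conjecture in all degrees. Our tool is the combinatorial
intersection cohomology of fans.
\end{abstract}

\section{Introduction}

Stanley \cite{stanley80} and Billera and Lee \cite{BL} have shown that the
$g$-vectors of simplicial polytopes are exactly the $M$-sequences, i.e.,
the Hilbert functions of standard graded commutative algebras. Later
Stanley \cite{stanley87} defined {\em toric $g$-numbers} $g_k(P)$ for an
arbitrary convex polytope $P$ and conjectured that they form an
$M$-sequence as well (see also \cite[\S 1.2]{braden}, \cite{gao.gui}).
The linear part of this conjecture, $g_k(P) \geq 0$, is a theorem of Karu
\cite{karu}. The nonlinear part consists of Macaulay's inequalities, which
bound each $g_{k+1}$ in terms of its predecessor $g_k$.

This paper settles the qualitative form of the nonlinear part:
\bigskip

{\em For convex polytopes of a given dimension and for every $k \geq 1$,
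the number $g_{k+1}$ is bounded by a function of $g_k$.}
\bigskip

For $k=1$ this is clear, since $g_1$ determines the number of vertices.
For $k \geq 2$ a bound on $g_k$ controls neither the number of vertices,
nor the size of the faces, nor $g_{k-1}$. In the simplicial case one uses
the cohomology ring of a toric variety. In general $g_k$ is the dimension
of a primitive intersection cohomology group, and no ring is available.
We obtain nevertheless a bound which is polynomial in $g_k$ and linear in
the dimension:
\bigskip

{\em Let $P$ be any convex polytope of dimension $d$, and let $k \geq 1$.
Then
\begin{equation}
g_{k+1}(P) \;\leq\; \frac{(2k+3)!}{60}\,(d+4)\, g_k(P)^{4k-1}.
\label{main}
\end{equation}}
\bigskip

Two consequences of the $M$-sequence conjecture had been proved for all
polytopes. Bayer \cite{bayer} has bounded every $g_k$ in terms of $g_1$.
Kalai has shown that $g_k(P) = 0$ implies $g_{k+1}(P) = 0$, and also
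$g_k(P^*) = 0$ for the dual polytope $P^*$; his proofs appear in the
appendix of \cite{braden}. These results rest on the monotonicity theorem
of Braden and MacPherson \cite{BM}, which holds without any rationality
assumption by \cite{BBFK,bressler.lunts,karu}. As far as we know, no bound
for $g_{k+1}$ in terms of $g_k$ and $d$ was known for $k \geq 2$ and
$g_k > 0$. We stress that (\ref{main}) does not prove the $M$-sequence
conjecture itself, which predicts the exponent $(k+1)/k$ and no dependence
on $d$.
\bigskip

Here is a plan of what follows.
\bigskip

Section 2 recalls the pure sheaves of \cite{BBFK,bressler.lunts}. We
describe $g_k$ as the dimension of a space of linear functionals called
stresses, define their supports, and state the localization formula of
Braden and MacPherson in these terms (Proposition \ref{local}).
\bigskip

Section 3 deals with morphisms of the smallest possible degree between
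distinct indecomposable pure sheaves. They let us raise and lower the
degree of a stress, and so replace the missing ring structure. Their main
property is that raising the degree along a face produces a functional
whose support remembers this face (Theorem \ref{lift}).
\bigskip

In Section 4 we bound the number of faces which can contribute to
$g_{k+1}$. An induction on dimension bounds first the number of those
lying in a given face (Proposition \ref{step}), and this gives
(\ref{main}) (Theorem \ref{growth}). We then derive a quantitative version
of Kalai's duality theorem: $g_k(P)$ and $d$ bound $g_l(P)$ and $g_l(P^*)$
for all $l \geq k$ (Theorem \ref{dual}).
\bigskip

\section{Pure sheaves and stresses}

All cones are pointed and polyhedral. We fix a cone $C$ in a real vector
space $V$; it will be the cone over $P$, so that $\dim C = d+1$. Faces of
$C$ are ordered by inclusion, $o$ is the zero face, and $\wedge$, $\vee$
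are the operations in the face lattice. We write $V_\sigma$ for the span
of a face $\sigma$, and $\sigma/\alpha$ for the image of
$\sigma \geq \alpha$ in $V/V_\alpha$. Let $A_\sigma$ be the ring of
polynomial functions on $V_\sigma$, with linear forms in degree $1$. For a
graded module $M$ over the polynomial functions on $V$ we put
$\overline{M} = M/\m M$, where $\m$ is the ideal generated by $V^*$.

\begin{dfn}
{\rm \cite{stanley87} The polynomials
$g(\sigma;t) = \sum_k g_k(\sigma)t^k$ are determined by $g(o;t) = 1$, by
$\deg g(\sigma;t) < (\dim \sigma)/2$ for $\sigma \neq o$, and by
\begin{equation}
t^{\dim \sigma} g(\sigma;t^{-1}) = \sum_{\tau \leq \sigma}
g(\tau;t)(t-1)^{\dim \sigma - \dim \tau}.
\label{recursion}
\end{equation}
If $C$ is the cone over $P$, then $g_k(P) := g_k(C)$.}
\end{dfn}

\begin{dfn}
{\rm \cite{BBFK,bressler.lunts} A {\em sheaf} $\cF$ on a fan assigns to
each cone $\sigma$ a finitely generated graded $A_\sigma$-module
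$\cF(\sigma)$, together with compatible restriction maps
$\cF(\sigma) \rightarrow \cF(\tau)$ for $\tau \leq \sigma$. For a subfan
$\Delta$, possibly empty, $\cF(\Delta)$ is the module of compatible
families. Let $\partial \sigma$ be the fan of proper faces of $\sigma$, and
put
$$\cF_c(\sigma) := \ker \left( \cF(\sigma) \rightarrow
\cF(\partial \sigma) \right).$$
The sheaf is {\em flabby} if all maps
$\cF(\sigma) \rightarrow \cF(\partial\sigma)$ are surjective. It is
{\em pure} if, in addition, every $\cF(\sigma)$ is free over $A_\sigma$.}
\end{dfn}

Unless otherwise stated, sheaves live on the fan of all faces of $C$.

\begin{rem}
{\rm If $\cF$ is flabby and $\tau$ is a maximal cone of a subfan $\Delta$,
then extension by zero gives an exact sequence
\begin{equation}
0 \rightarrow \cF_c(\tau) \rightarrow \cF(\Delta) \rightarrow
\cF(\Delta \setminus \{\tau\}) \rightarrow 0.
\label{exact}
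\end{equation}
A morphism from a pure sheaf to a flabby sheaf which is given over a
subfan extends to the whole fan: one lifts the images of a basis, cone by
cone.}
\label{extension}
\end{rem}

We use the following facts. The last one depends on Karu's hard Lefschetz
theorem. All of them are reviewed in \cite[\S 2]{braden}.

\begin{theo} {\rm \cite{BBFK,bressler.lunts,karu}}
There are pure sheaves $\cL_\alpha$, indexed by the faces $\alpha$ of $C$,
with the following properties:

{\rm (i)} $\cL_\alpha(\sigma) = 0$ unless $\sigma \geq \alpha$,
$\cL_\alpha(\alpha) = A_\alpha$, and restriction induces an isomorphism
$\overline{\cL_\alpha(\sigma)} \cong \overline{\cL_\alpha(\partial\sigma)}$
for $\sigma > \alpha$;

{\rm (ii)} every pure sheaf, on the whole fan or on a subfan, is a direct
sum of shifted sheaves $\cL_\alpha(-e)$;

{\rm (iii)} $\cL_\alpha(\sigma) = A_\sigma \otimes_{A_{\sigma/\alpha}}
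\cL'(\sigma/\alpha)$ for $\sigma \geq \alpha$, where $\cL'$ is the sheaf
$\cL_o$ of the cone $C/\alpha$;

{\rm (iv)} the Hilbert series of $\overline{\cL_\alpha(\sigma)}$ is
$g(\sigma/\alpha;t)$.
\label{basic}
\end{theo}

\begin{coro}
Let $\sigma > \alpha$ and $r = \dim \sigma/\alpha$. Then
$\cL_\alpha(\sigma)$ and $\cL_\alpha(\partial\sigma)$ are generated in
degrees $\leq (r-1)/2$. The module $\cL_{\alpha,c}(\sigma)$ has Hilbert
series
$$ t^r g(\sigma/\alpha;t^{-1})(1-t)^{-\dim\sigma},$$
so it vanishes in degrees $< (r+1)/2$.
\label{degrees}
\end{coro}

\noindent
{\em Proof.} The first claim follows from \ref{basic}(iv). By
(\ref{exact}), the Hilbert series of the modules $\cL_{\alpha,c}(\tau)$,
$\alpha \leq \tau \leq \sigma$, add up to
$g(\sigma/\alpha;t)(1-t)^{-\dim \sigma}$. The proposed series have the same
sum, by (\ref{recursion}) with $t^{-1}$ in place of $t$. Now use induction
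on $\sigma$. \hfill $\Box$

\begin{dfn}
{\rm Let $\cF$ be flabby. A {\em functional of degree $j$} on
$\cF(\sigma)$ is a linear map $f : \cF(\sigma) \rightarrow \R$ which is
zero in degrees other than $j$. It is a {\em stress} if it vanishes on
$\m \cF(\sigma)$. It is {\em supported on} a subfan $\Delta$ of the fan of
faces of $\sigma$ if it factors through $\cF(\Delta)$. The smallest such
subfan is denoted by $\supp f$.}
\end{dfn}

Thus $g_j(\sigma/\alpha)$ is the dimension of the space of stresses of
degree $j$ on $\cL_\alpha(\sigma)$. The name comes from the rigidity
interpretations of $g$-numbers due to Kalai \cite{kalai} and Lee
\cite{lee}.

\begin{rem}
{\rm The support exists. Indeed, let $y \in \cF(\sigma)$ vanish on
$\Delta \cap \Delta'$. Glue $y|_\Delta$ with the zero section on $\Delta'$
and extend the result to $y' \in \cF(\sigma)$. Then $y = (y-y') + y'$ is a
sum of sections vanishing on $\Delta$ and on $\Delta'$. We record three
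properties of supports.

(i) If $f$ is supported on $\Delta$ and $\tau$ is maximal in $\Delta$, then
$\tau \in \supp f$ if and only if $f$ is nonzero on
$\cF_c(\tau) \subset \cF(\Delta)$. This follows from (\ref{exact}).

(ii) If $h$ is a linear map of flabby sheaves which commutes with
restrictions, then $\supp fh \subset \supp f$.

(iii) Fix a total order of the faces which refines inclusion. Nonzero
functionals whose supports have pairwise distinct last elements are
linearly independent, because initial segments of the order are subfans.}
\label{support}
\end{rem}

\begin{dfn}
{\rm For $\rho \leq \sigma$ we denote by
$$\St(\rho,\sigma) := \{ \tau \leq \sigma \,:\,
\tau \vee \rho \neq \sigma \}$$
the subfan generated by the proper faces of $\sigma$ containing $\rho$. It
is empty if $\rho = \sigma$. For $\alpha \leq \rho$, let
$\kappa^\alpha_j(\rho,\sigma)$ be the codimension of the stresses supported
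on $\St(\rho,\sigma)$ in the space of all stresses of degree $j$ on
$\cL_\alpha(\sigma)$.}
\end{dfn}

These are the relative $g$-numbers of Braden and MacPherson \cite{BM}. We
repeat the short proof of their formula (cf.\ \cite{BBFK,bressler.lunts}),
since we shall need the sheaves which occur in it.

\begin{prop}
For $\alpha \leq \rho \leq C$ one has
$$ g_k(C/\alpha) = \sum_{\sigma \geq \rho}\; \sum_{j=0}^k
\kappa_j^\alpha(\rho,\sigma)\, g_{k-j}(C/\sigma). $$
\label{local}
\end{prop}

\noindent
{\em Proof.} Let $\cL_\alpha^\rho$ be the sheaf which agrees with
$\cL_\alpha$ on the faces containing $\rho$ and is zero on the others. For
$\sigma \geq \rho$ we have
$\cL_\alpha^\rho(\partial\sigma) = \cL_\alpha(\St(\rho,\sigma))$, because a
section over $\St(\rho,\sigma)$ is recovered on $\tau$ by restriction from
$\tau \vee \rho$. Hence $\cL_\alpha^\rho$ is pure, and
$$\cL_\alpha^\rho \cong \bigoplus_{\sigma \geq \rho}
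\cL_\sigma \otimes K_\sigma$$
for some graded vector spaces $K_\sigma$. By \ref{basic}(i), $K_\sigma$ is
the kernel of
$\overline{\cL_\alpha(\sigma)} \rightarrow
\overline{\cL_\alpha(\St(\rho,\sigma))}$. So its part of degree $j$ has
dimension $\kappa_j^\alpha(\rho,\sigma)$. Now evaluate at $C$ and use
\ref{basic}(iv). \hfill $\Box$

\begin{coro}
{\rm (i)} One has $g_j(\rho)\,g_{k-j}(C/\rho) \leq g_k(C)$ for all $\rho$
and $j$.

{\rm (ii)} For every face $\rho \neq o$ one has
$$\sum_{i}\; \sum_{\sigma \geq \rho,\ \dim \sigma = 2i+1}
g_i(\sigma)\, g_{k-i}(C/\sigma) \leq g_k(C).$$
\label{monotone}
\end{coro}

\noindent
{\em Proof.} Take $\alpha = o$ in \ref{local}. Since
$\kappa_j^o(\rho,\rho) = g_j(\rho)$, we get (i). If $\rho \neq o$, then
$K_\beta \subset \overline{\cL_o(\beta)}$ lives in degrees
$\leq (\dim \beta - 1)/2$. For $\dim \sigma = 2i+1$, the module
$$\cL_o(\St(\rho,\sigma)) \cong \bigoplus_{\rho \leq \beta < \sigma}
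\cL_\beta(\partial \sigma) \otimes K_\beta$$
is therefore generated in degrees $< i$, by \ref{degrees}. So
$\kappa_i^o(\rho,\sigma) = g_i(\sigma)$, which gives (ii). \hfill $\Box$

\section{Morphisms of length one}

\begin{dfn}
{\rm If a morphism $\cL_\alpha \rightarrow \cL_\gamma$ raises degrees by
$e \in {\bf Z}$, we call
$$2e + \dim \gamma - \dim \alpha$$
its {\em length}. Lengths add under composition. For $\alpha < \beta$, a
morphism $\cL_\alpha \rightarrow \cL_\beta$ of length one is called a
{\em projection}, and a morphism $\cL_\beta \rightarrow \cL_\alpha$ of
length one is called a {\em Gysin map}.}
\end{dfn}

\begin{prop}
{\rm (i)} Morphisms of negative length are zero. A nonzero morphism of
length zero is a scalar endomorphism. A nonzero morphism of length one is
a projection or a Gysin map.

{\rm (ii)} Let $\alpha < \beta$ and $\dim \beta/\alpha = 2i+1$. Evaluation
at $\beta$ identifies projections $\cL_\alpha \rightarrow \cL_\beta$ with
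$A_\beta$-linear maps $\cL_\alpha(\beta) \rightarrow A_\beta$ of degree
$-i$. It identifies Gysin maps $\cL_\beta \rightarrow \cL_\alpha$ with
elements of degree $i+1$ in $\cL_{\alpha,c}(\beta)$. Both spaces have
dimension $g_i(\beta/\alpha)$.

{\rm (iii)} If $\alpha$ and $\gamma$ are incomparable, then every morphism
$\cL_\alpha \rightarrow \cL_\gamma$ of length two has the form
$\sum_a u_a \varphi_a$, with projections
$\varphi_a : \cL_\alpha \rightarrow \cL_{\beta_a}$ and Gysin maps
$u_a : \cL_{\beta_a} \rightarrow \cL_\gamma$.
\label{hom}
\end{prop}

\noindent
{\em Proof.} Let $f : \cL_\alpha \rightarrow \cL_\gamma$ be nonzero of
length $\ell$, and let $\beta$ be a minimal face with $f_\beta \neq 0$.
Then $\beta \geq \alpha \vee \gamma$, and $f_\beta$ takes values in
$\cL_{\gamma,c}(\beta)$. Put $\delta_\alpha = 0$ if $\beta = \alpha$ and
$\delta_\alpha = 1$ otherwise, and define $\delta_\gamma$ likewise. By
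\ref{degrees}, $f_\beta$ sends some generator of degree
$\leq (\dim \beta/\alpha - \delta_\alpha)/2$ to a nonzero element of degree
$\geq (\dim \beta/\gamma + \delta_\gamma)/2$. Hence
\begin{equation}
\ell \geq \delta_\alpha + \delta_\gamma.
\label{ell}
\end{equation}
So $\ell \geq 0$. If $\ell = 0$, then $\beta = \alpha = \gamma$, and $f$ is
determined by the scalar $f_\alpha$. If $\ell = 1$, then $\dim \alpha$ and
$\dim \gamma$ have different parity, $\beta$ is the larger of these two
faces, and $f$ is determined by $f_\beta$. Conversely, each of the maps at
$\beta$ listed in (ii) extends to a morphism by \ref{extension}. The
dimensions are given by \ref{basic}(iv) and \ref{degrees}. This proves (i)
and (ii).

In (iii) we have equality in (\ref{ell}). Choose a homogeneous basis of
$\cL_\alpha(\beta)$. Only the basis elements of degree exactly
$(\dim \beta/\alpha - 1)/2$ can have nonzero images, and these images have
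degree $(\dim \beta/\gamma + 1)/2$. By (ii), the corresponding coordinate
functions define projections $\varphi_a$, and the images define Gysin maps
$u_a$. The morphism $f - \sum u_a \varphi_a$ vanishes at $\beta$ and agrees
with $f$ at all faces not containing $\beta$. Running through the faces in
increasing order, we reduce $f$ to zero. \hfill $\Box$

\begin{exam}
{\rm If $C$ is simplicial, then nonzero projections and Gysin maps exist
only when $\alpha$ is a facet of $\beta$. Up to scalars, they are the
restriction to the faces containing $\beta$ and the multiplication by the
coordinate of the additional ray. If $\beta$ is the cone over a $p$-gon,
then projections $\cL_o \rightarrow \cL_\beta$ correspond to linear
relations among the $p$ ray generators, and form a space of dimension
$p-3$.}
\end{exam}

The next statement belongs to the circle of ideas around Koszul duality for
fans \cite{braden.lunts}. We give a direct proof.

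\begin{prop}
For $\tau \neq o$, the module $\cL_{o,c}(\tau)$ is the sum of the
submodules $u(\cL_{\alpha,c}(\tau))$, where $u$ runs through the Gysin maps
$\cL_\alpha \rightarrow \cL_o$.
\label{generate}
\end{prop}

\noindent
{\em Proof.} Call a morphism $\cP \rightarrow \cJ$ of flabby sheaves a
{\em cover} if all maps $\cP_c(\tau) \rightarrow \cJ_c(\tau)$ are
surjective. By (\ref{exact}), all maps $\cP(\tau) \rightarrow \cJ(\tau)$
are then surjective. The kernel of a cover is flabby: lift one of its
sections from $\partial\tau$ to $\cP(\tau)$, and correct the lift by an
element of $\cP_c(\tau)$.

Every flabby sheaf $\cJ$ has a pure cover, which we construct as follows.
Run through the faces in increasing order, and let $\cP$ be the sum of the
summands chosen before $\tau$. Take homogeneous elements of $\cJ_c(\tau)$
which minimally generate the cokernel of
$\cP_c(\tau) \rightarrow \cJ_c(\tau)$. For each of them, of degree $e$, add
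a summand $\cL_\tau(-e)$ with a morphism to $\cJ$ sending $1 \in A_\tau$ to
this element.

Let $\cJ_0$ be the constant sheaf $\R$, on which $\m$ acts by zero. Define
inductively $\cP_h \rightarrow \cJ_h$ as the cover just constructed, and
$\cJ_{h+1}$ as its kernel. Then $\cP_0 = \cL_o$, $\cJ_1(o) = 0$, and
$\cJ_{1,c}(\tau) = \cL_{o,c}(\tau)$ for $\tau \neq o$. The complex
$\cP_\bullet(\tau)$ is a free resolution of $\R$ over $A_\tau$. We claim
that every summand $\cL_\tau(-e)$ of $\cP_h$ satisfies
\begin{equation}
2e \leq \dim \tau + h.
\label{linear}
\end{equation}

We use induction on $\dim \tau$. Call a generator of $\cP_h(\tau)$
{\em new} if it comes from a summand $\cL_\tau(-e)$, and {\em old}
otherwise. By induction and \ref{degrees}, old generators have degree
$\leq (\dim \tau + h - 1)/2$. A new generator of $\cP_{h+1}(\tau)$ is
mapped to the kernel of $\cP_{h,c}(\tau) \rightarrow \cJ_{h,c}(\tau)$. By
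minimality, the coefficients of its image at the new generators of
$\cP_h(\tau)$ lie in $\m$. Now suppose $2e > \dim \tau + h$. Then there are
no old generators of degree $e$ in positions $h-1$, $h$, $h+1$. So the two
differentials of $\overline{\cP_\bullet(\tau)}$ adjacent to position $h$
vanish in degree $e$, and
$$ \overline{\cP_h(\tau)}_e = {\rm Tor}^{A_\tau}_h(\R,\R)_e. $$
The right side is zero unless $e = h \leq \dim \tau$, which contradicts
$2e > \dim\tau + h$. This proves (\ref{linear}).

For $h = 1$, it says that the components of $\cP_1 \rightarrow \cL_o$ have
length at most one. By \ref{hom}(i) they are Gysin maps. Since
$\cP_1 \rightarrow \cJ_1$ is a cover, the statement follows.
\hfill $\Box$

\begin{coro}
For $k \geq 0$ one has
$$ g_{k+1}(C) \leq \sum_{i}\; \sum_{\dim \alpha = 2i+1}
g_i(\alpha)\, g_{k-i}(C/\alpha). $$
In particular, $g_k(C) = 0$ implies $g_{k+1}(C) = 0$.
\label{span}
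\end{coro}

\noindent
{\em Proof.} The images of Gysin maps span $\cL_o(C)$ in positive degrees,
since $\cP_1(C) \rightarrow \cJ_1(C)$ is surjective. For each $\alpha$ there
are $g_i(\alpha)$ independent Gysin maps, and they induce maps
$\overline{\cL_\alpha(C)}_{k-i} \rightarrow \overline{\cL_o(C)}_{k+1}$.
The last claim, which is Kalai's theorem, follows from \ref{monotone}(i).
\hfill $\Box$

\begin{dfn}
{\rm Let $\xi \in V_\beta$. The derivative in the direction $\xi$ is an
$A_{\sigma/\beta}$-linear operator on $A_\sigma$ for all
$\sigma \geq \beta$. By \ref{basic}(iii), it induces an operator
$\partial_\xi$ of degree $-1$ on $\cL_\beta$ which commutes with
restrictions and satisfies
\begin{equation}
\partial_\xi(\theta y) = \theta(\xi)\, y + \theta\, \partial_\xi y
\;\;\;\; (\theta \in V^*).
\label{leibniz}
\end{equation}}
\end{dfn}

\begin{rem}
{\rm Let $f : \cL_\beta \rightarrow \cL_\gamma$ have length $\ell$, and let
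$\xi \in V_\beta \cap V_\gamma$. By (\ref{leibniz}), the commutator
$[\partial_\xi, f]$ is a morphism of length $\ell - 2$. By \ref{hom}(i), it
vanishes for $\ell = 1$. For $\ell = 2$ it vanishes if $\beta \neq \gamma$,
and it is a scalar if $\beta = \gamma$.

A complement of $V_\beta$ in $V$ identifies $\cL_\beta$ with
$A_\beta \otimes_{\R} \cL'$, where $\cL'$ is the sheaf $\cL_o$ of
$C/\beta$. Hence every module $\cL_{\beta,c}(\tau)$ is generated by
homogeneous elements killed by $\partial_\xi$.}
\label{commutator}
\end{rem}

In the following statement it is essential that $\xi$ may lie on the
boundary of $\beta$.

\begin{prop}
Let $\varphi : \cL_\alpha \rightarrow \cL_\beta$ be a nonzero projection,
and let $\xi \in \beta \setminus \alpha$. Then there is a Gysin map
$v : \cL_\beta \rightarrow \cL_\alpha$ with
$[\partial_\xi, \varphi v] \neq 0$.
\label{pairing}
\end{prop}

\noindent
{\em Proof.} By \ref{basic}(iii) and \ref{hom}(ii), we may pass to the cone
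$\beta/\alpha$. So assume $\alpha = o$, $V = V_\beta$, $\dim \beta = 2i+1$,
$0 \neq \xi \in \beta$, and write $\cL = \cL_o$. We are given a nonzero map
$\lambda : \cL(\beta) \rightarrow A_\beta$ of degree $-i$. We must find
$z \in \cL_c(\beta)$ of degree $i+1$ such that the linear form $\lambda(z)$
does not vanish at $\xi$.

In $V \oplus \R \eta$, put $\tau_\pm = \tau + \R_{\geq 0}(\xi \pm \eta)$
for $\tau \leq \beta$. Since $\xi$ is a nonzero vector of $\beta$, the
union $Q = \beta_+ \cup \beta_-$ is a pointed convex cone of dimension
$2i+2$. Its boundary is subdivided by the cones $\tau$, $\tau_+$, $\tau_-$
with $\tau < \beta$. If $\xi \notin \tau$, these three cones are faces of
$Q$. If $\xi \in \tau$, then $\tau_+ \cup \tau_-$ is a face of $Q$. There
are no other proper faces.

Let $x_\pm$ be the coefficient of $\xi \pm \eta$ on $\tau_\pm$, and put
$B = \R[x_+,x_-]/(x_+x_-)$. Assign $\cL(\tau)$ to $\tau$ and
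$\cL(\tau)[x_\pm]$ to $\tau_\pm$. This is a flabby sheaf on the
subdivision, being the external tensor product of two flabby sheaves. Its
direct image $\cF$ on $\partial Q$ is flabby as well, and
$$\cF(\partial Q) = \cL(\partial \beta) \otimes_{\R} B.$$
For a face $\omega = \tau_+ \cup \tau_-$ we have
$\cF(\omega) = \cL(\tau) \otimes B$. The ring $A_\tau \otimes B$ consists
of the continuous functions on $\omega$ which are polynomial on both
halves. It is free over $A_\omega$ with basis $1$, $x_+$. So $\cF(\omega)$
is free with generators of degree
$\leq (\dim \tau - 1)/2 + 1 = (\dim \omega)/2$. For all other faces
$\omega$ the same conclusion is clear. Thus $\cF$ is pure, and its summands
$\cL_\omega(-e)$ have $e \leq (\dim \omega)/2$. By \ref{degrees}, applied
to $Q$, the module $\cF(\partial Q)$ is generated in degrees $\leq i$.

The linear form dual to $\eta$ acts on $\cF(\partial Q)$ as $x_+ - x_-$.
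The quotient by this form is
$\cL(\partial\beta) \otimes \R[\varepsilon]/(\varepsilon^2)$, on which
$\theta \in V^*$ acts as $\theta + 2\theta(\xi)\varepsilon$. By
\ref{degrees}, we may identify $\cL(\beta)$ with $\cL(\partial\beta)$ in
degrees $\leq i$. Choose $y$ of degree $i$ with $\lambda(y) = 1$. Since
$\varepsilon y$ has degree $i+1$, we can write
$$ \varepsilon y = \sum_a (\theta_a + 2 \theta_a(\xi)\varepsilon)
(y_a + \varepsilon y_a'), $$
where $\theta_a \in V^*$, $\deg y_a = i$ and $\deg y_a' = i-1$. The terms
without $\varepsilon$ show that $z = \sum_a \theta_a y_a \in \cL(\beta)$
vanishes on $\partial \beta$. Applying $\lambda$ to the coefficient of
$\varepsilon$ and using $\lambda(y_a') = 0$, we obtain
$$ 1 = 2 \sum_a \theta_a(\xi) \lambda(y_a) = 2\, \lambda(z)(\xi). $$
\hfill $\Box$

\begin{theo}
Let $\alpha \leq \sigma$ and $\xi \in \sigma \setminus \alpha$. Let
$\varphi_a : \cL_\alpha \rightarrow \cL_{\beta_a}$ be finitely many
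projections with $\xi \in \beta_a \leq \sigma$, and let $s_a$ be stresses
on $\cL_{\beta_a}(\sigma)$ such that all $s_a\varphi_a$ have the same
degree. Put
$$ q = \sum_a s_a \varphi_a, \;\;\;\;\;
p = \sum_a s_a \partial_\xi \varphi_a. $$
Then $\supp q \subset \supp p$, and every maximal cone of $\supp p$
contains $\xi$. If all $\beta_a$ differ from $\sigma$, then
$\sigma \notin \supp p$.
\label{lift}
\end{theo}

\noindent
{\em Proof.} By bilinearity, we may assume that the $\varphi_a$ with a
given target are linearly independent. Let $\Delta$ be the union of the
supports of the $s_a$. Both $q$ and $p$ are supported on $\Delta$. By
\ref{support}(i), each maximal cone of $\Delta$ contains some $\beta_a$,
and hence contains $\xi$. If $\beta_a \neq \sigma$, then $s_a$ vanishes on
$\cL_{\beta_a,c}(\sigma)$ for degree reasons (\ref{degrees}). So it
suffices to show that $\supp p = \Delta$.

Let $\tau$ be maximal in $\Delta$, say $\tau \in \supp s_a$. Since $s_a$ is
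a stress, \ref{commutator} provides $y \in \cL_{\beta_a,c}(\tau)$ with
$s_a(y) \neq 0$ and $\partial_\xi y = 0$. By \ref{pairing} and linear
independence, there is a Gysin map
$v : \cL_{\beta_a} \rightarrow \cL_\alpha$ with
$[\partial_\xi, \varphi_b v] = \delta_{ab}$ whenever $\beta_b = \beta_a$.
For $\beta_b \neq \beta_a$ this commutator vanishes by \ref{commutator}.
Therefore the element $vy \in \cL_{\alpha,c}(\tau)$ satisfies
$$ p(vy) = \sum_b s_b \left( [\partial_\xi, \varphi_b v]\, y \right)
= s_a(y) \neq 0, $$
and $\tau \in \supp p$. \hfill $\Box$

\section{Growth of toric $g$-numbers}

We fix $k \geq 1$ and put $g = g_k(C)$.

\begin{dfn}
{\rm A face $F$ of $C$ is {\em active} if it has odd dimension $2i+1$ and
$g_i(F)\,g_{k-i}(C/F) > 0$. We denote by $a(\rho)$ the number of active
faces contained in a face $\rho$.}
\end{dfn}

By \ref{span} and \ref{monotone}(i), we have
\begin{equation}
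g_{k+1}(C) \leq g \cdot a(C),
\label{reduce}
\end{equation}
and there are no active faces if $g = 0$.

\begin{prop}
Let $\rho$ be a face of $C$ of dimension $w$. Let $b \geq 1$ be such that
$a(\rho') \leq b$ for all faces $\rho' < \rho$ of dimension at most $2k$.
Then
$$ a(\rho) \leq (w+3)\, g^2\, b. $$
\label{step}
\end{prop}

\noindent
{\em Proof.} We may assume $g \geq 1$.
\medskip

{\em Step 1. The type of an active face.} Let $F \leq \rho$ be active of
dimension $2i+1$. Apply \ref{local} to $g_{k-i}(C/F) > 0$. We find a face
$\sigma \geq \rho$, an integer $j$ with $i \leq j \leq k$ and
$g_{k-j}(C/\sigma) > 0$, and a stress $s_F$ of degree $j-i$ on
$\cL_F(\sigma)$ which is not supported on $\St(\rho,\sigma)$. We fix these
choices and call $(\sigma,j)$ the {\em type} of $F$. Choose also a nonzero
projection $\varphi_F : \cL_o \rightarrow \cL_F$ and a vector $\xi_F$ in
the relative interior of $F$. Put
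$$ q_F = s_F \varphi_F, \;\;\;\;\;
p_F = s_F \partial_{\xi_F} \varphi_F. $$
These are functionals on $\cL_o(\sigma)$ of degrees $j$ and $j+1$. The
first one is a stress, and (\ref{leibniz}) gives
\begin{equation}
p_F(\theta y) = \theta(\xi_F)\, q_F(y) \;\;\;\; (\theta \in V^*).
\label{tower}
\end{equation}

We claim that $q_F$ is not supported on $\St(\rho,\sigma)$. The map
$\varphi_F$ factors through the pure sheaf $\cL_o^F$ from the proof of
\ref{local}. Choose an element of $\cL_o(F)$ of degree $i$ which
$\varphi_F$ sends to $1$. By \ref{extension}, it defines a morphism
$\iota : \cL_F \rightarrow \cL_o^F$, and $\varphi_F \iota$ is the identity
by \ref{hom}(i). So $s_F = q_F \iota$. If $y \in \cL_F(\sigma)$ vanishes on
all proper faces of $\sigma$ containing $\rho$, then so does $\iota y$.
This proves the claim.

Thus $\kappa^o_j(\rho,\sigma) \geq 1$ for every type which occurs. By
\ref{local}, the sum of these numbers over all such types is at most $g$.
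We now fix a type $(\sigma,j)$ and write $\St = \St(\rho,\sigma)$,
$\kappa = \kappa^o_j(\rho,\sigma)$. It suffices to show that at most
$\kappa (w+3) g b$ faces have this type. Note that $g_j(\sigma) \leq g$, by
\ref{monotone}(i).
\medskip

{\em Step 2. A counting principle.} Let
$u : \cL_\alpha \rightarrow \cL_o$ be a morphism of degree $e$, where
$\alpha \leq \sigma$, and let $X$ be a set of faces of type $(\sigma,j)$.
Assume that:
\smallskip

(a) $g_{j+1-e}(\sigma/\alpha) \leq g$;

(b) for $F \in X$, the functional $p_F u$ is not supported on $\St$;

(c) for $F \in X$, every maximal cone of $\supp p_F u$ contains $F$,
differs from $\sigma$, and has dimension at most $2k$.
\smallskip

\noindent
We claim that $|X| \leq (w+1) g b$.

The vectors $\xi_F$ lie in the $w$-dimensional space $V_\rho$, and the
stresses $q_F$ lie in a space of dimension at most $g$. By (\ref{tower}),
the restrictions of the functionals $p_F u$ to $\m \cL_\alpha(\sigma)$ span
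a space of dimension at most $wg$. A functional with zero restriction is a
stress of degree $j+1-e$. By (a), the $p_F u$ therefore span a space of
dimension at most $(w+1)g$.

Order the faces of $\sigma$ totally, so that the order refines inclusion
and the cones of $\St$ come first. Let $\tau_F$ be the last cone of
$\supp p_F u$. By \ref{support}(iii), there are at most $(w+1)g$ distinct
cones $\tau_F$. By (b) and (c), we have $\tau_F \notin \St$ and
$\tau_F \neq \sigma$, so $\tau_F$ does not contain $\rho$. Hence
$\tau_F \wedge \rho$ is a proper face of $\rho$ of dimension at most $2k$,
and it contains $F$. So a given cone equals $\tau_F$ for at most $b$ faces
$F$. The claim follows.
\medskip

{\em Step 3. The case $j < k$.} Since $g_{k-j}(C/\sigma) > 0$, we have
$g_{k-j-1}(C/\sigma) > 0$ by \ref{span}. So $g_{j+1}(\sigma) \leq g$ by
\ref{monotone}(i). Let $u$ be the identity of $\cL_o$, and let $X$ consist
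of all faces $F \neq \sigma$ of our type. We have just checked (a). A
maximal cone $\tau$ of $\supp p_F$ has $\cL_{o,c}(\tau)_{j+1} \neq 0$, so
$\dim \tau \leq 2j+1 \leq 2k$ by \ref{degrees}. Condition (b) and the rest
of (c) follow from Theorem \ref{lift}. Hence at most $1 + (w+1)gb$ faces
have our type.
\medskip

{\em Step 4. The case $j = k$.} Now $g_k(\sigma) > 0$, so
$\dim \sigma > 2k$. We have no bound for $g_{k+1}(\sigma)$, and so we
lower the degree by a Gysin map.

Let $Z$ be the space of stresses of degree $k$ on $\cL_o(\sigma)$, and let
$Z_0$ consist of those supported on $\St$. Let $U$ be the set of nonzero
Gysin maps $u : \cL_\alpha \rightarrow \cL_o$ with $\alpha \leq \sigma$,
$\dim \alpha < 2k$ and $\rho \not\leq \alpha$. For $u \in U$ put
$$ Z_u = \{ q \in Z \,:\, qu \mbox{ is supported on } \St \}
\supset Z_0. $$
The intersection of these subspaces is $Z_0$. Indeed, if
$q \in Z \setminus Z_0$, then $\supp q$ has a maximal cone
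$\tau \notin \St$. Since $q$ is nonzero on $\cL_{o,c}(\tau)$, we have
$0 < \dim \tau < 2k$. In particular $\tau \neq \sigma$, and so
$\rho \not\leq \tau$. By \ref{generate}, there is a Gysin map
$u : \cL_\alpha \rightarrow \cL_o$ such that $qu$ is nonzero on
$\cL_{\alpha,c}(\tau)$. Then $\alpha \leq \tau$, so $u \in U$, and
$\tau \in \supp qu$, so $q \notin Z_u$.

Since $Z_0$ has codimension $\kappa$, it is already the intersection of at
most $\kappa$ of the $Z_u$. It remains to show that for a fixed
$u : \cL_\alpha \rightarrow \cL_o$ in $U$, at most $(w+3)gb$ faces $F$ of
our type satisfy $q_F \notin Z_u$.

At most $g$ of them contain $\alpha$, by \ref{monotone}(ii). At most $b$ of
them are contained in $\alpha$, since these lie in
$\alpha \wedge \rho < \rho$. Let $X$ be the set of the remaining ones, and
let $\dim \alpha = 2h+1$, so that $u$ has degree $h+1$. Since $u \neq 0$,
we have $g_h(\alpha) \geq 1$. By \ref{monotone}(i), it follows that
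$g_{k-h}(\sigma/\alpha) \leq g_k(\sigma) \leq g$. This is (a).

Let $F \in X$. As $F$ and $\alpha$ are incomparable, \ref{hom}(iii) gives
$\varphi_F u = \sum_a u_a \varphi_a$, with projections
$\varphi_a : \cL_\alpha \rightarrow \cL_{\beta_a}$ and Gysin maps
$u_a : \cL_{\beta_a} \rightarrow \cL_F$. Only the terms with
$\beta_a \leq \sigma$ are nonzero at $\sigma$. By \ref{commutator}, the
$u_a$ commute with $\partial_{\xi_F}$. Therefore
$$ q_F u = \sum_a (s_F u_a)\, \varphi_a, \;\;\;\;\;
p_F u = \sum_a (s_F u_a)\, \partial_{\xi_F} \varphi_a. $$
Here the $s_F u_a$ are stresses, and $\xi_F \in \beta_a \setminus \alpha$.
By Theorem \ref{lift}, $\supp p_F u$ contains $\supp q_F u$, which gives
(b). By the same theorem, each maximal cone $\tau$ of $\supp p_F u$
contains $\xi_F$, and hence contains $F$. Finally
$\cL_{\alpha,c}(\tau)_{k-h} \neq 0$ and $\tau \neq \alpha$, so
\ref{degrees} gives $\dim \tau - 2h \leq 2(k-h)$. Thus
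$\dim \tau \leq 2k < \dim \sigma$, and (c) holds. By Step 2, the number of
faces in question is at most
$$ g + b + (w+1)gb \leq (w+3)gb. $$
\hfill $\Box$

\begin{theo}
Let $C$ be the cone over a convex polytope $P$ of dimension $d$, let
$k \geq 1$, and put $c_k = (2k+3)!/60$. Then $C$ has at most
$c_k (d+4)\, g_k(P)^{4k-2}$ active faces, and
$$ g_{k+1}(P) \leq c_k\, (d+4)\, g_k(P)^{4k-1}. $$
\label{growth}
\end{theo}

\noindent
{\em Proof.} We may assume $g \geq 1$. Put $b_2 = 2$ and
$b_r = (r+3)g^2 b_{r-1}$ for $r \geq 3$. A cone of dimension at most $2$
has at most two faces of odd dimension. By \ref{step} and induction,
$a(\rho) \leq b_r$ whenever $\dim \rho \leq r$. We have
$b_{2k} = c_k\, g^{4k-4}$. Applying \ref{step} once more, with $\rho = C$,
$w = d+1$ and $b = b_{2k}$, we get $a(C) \leq c_k(d+4) g^{4k-2}$. The
second claim follows from (\ref{reduce}). \hfill $\Box$

\begin{rem}
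{\rm Cyclic polytopes show that no exponent below $(k+1)/k$ is possible in
the bound for $g_{k+1}$, and we do not expect $4k-1$ to be optimal. The
linear dependence on $d$ cannot be avoided in the bound for active faces,
since every apex of an iterated pyramid with $g_k > 0$ is active. We do not
know whether it can be removed from the bound for $g_{k+1}$.}
\end{rem}

To pass to the dual polytope we use an identity of Kalai (see the appendix
of \cite{braden}). We include a proof.

\begin{prop}
If $\dim C = n$, then for all $l \geq 0$ one has
$$ (l+1)\,g_{l+1}(C) + (n-l)\,g_l(C) = \sum_i\; \sum_{\dim F = 2i+1}
(i+1)\, g_i(F)\, g_{l-i}(C/F). $$
\label{kalai}
\end{prop}

\noindent
{\em Proof.} We work in the incidence algebra of the face lattice over
$\R[t,t^{-1}]$, and write $r$ for the rank of an interval. Consider the
derivation $Df = (1-t)f' + rf$ and the automorphism
$f^\vee = t^r f(t^{-1})$. They satisfy $D(f^\vee) = t^{-1}(Df)^\vee$. Let
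$G$ be the element given by the $g$-polynomials. By (\ref{recursion}),
$G^\vee = G * (t-1)^r$, and $D$ kills $(t-1)^r$. Hence
$$ H := DG * G^{-1} = D(G^\vee) * (G^\vee)^{-1} = t^{-1} H^\vee. $$
On the other hand, $H$ is a polynomial of degree at most $(r-1)/2$, and
only the term $DG$ of the convolution can reach this degree. So $H = 0$ for
even $r$, and $H = (i+1)g_i\, t^i$ for $r = 2i+1$. Now take the coefficient
of $t^l$ in $DG = H * G$. \hfill $\Box$

\begin{theo}
For all $d$ and $k \geq 1$ there is a polynomial $M_{d,k}$ with
$M_{d,k}(0) = 0$ such that, for every convex polytope $P$ of dimension $d$,
the following numbers do not exceed $M_{d,k}(g_k(P))$:

{\rm (i)} $g_l(P)$ and $g_l(P^*)$ for all $l \geq k$;

{\rm (ii)} the number of faces $F$ of $P$ with $g_k(F) > 0$ or
$g_k(P/F) > 0$.
\label{dual}
\end{theo}

\noindent
{\em Proof.} For a cone $C$ of dimension $n$ put
$$ e_l(C) = \sum\; \prod_{a=1}^m g_{i_a}(F_a/F_{a-1}), $$
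where the sum runs over all chains $o = F_0 < \cdots < F_m = C$ with
$\dim F_a/F_{a-1} = 2i_a + 1$ and $i_1 + \cdots + i_m = l$. For $n > 0$ we
have
$$e_l(C) = \sum_i\; \sum_{\dim F = 2i+1} g_i(F)\, e_{l-i}(C/F).$$
From this and \ref{kalai} we obtain, by induction on $n$,
\begin{equation}
g_l(C) \;\leq\; e_l(C) \;\leq\; n! \sum_{l' \geq l} g_{l'}(C).
\label{chains}
\end{equation}
For the first inequality, note that $i + 1 \leq l+1 \leq n-l$ if
$g_l(C) \neq 0$. For the second one, sum \ref{kalai} over all
$l' \geq l$; the left sides add up to at most
$n \sum_{l' \geq l} g_{l'}(C)$.

Stanley \cite{stanley92} has shown that for $\sigma \neq o$
$$\sum_{\tau \leq \sigma} (-1)^{\dim \tau} g(\tau;t)\,
g((\sigma/\tau)^*;t) = 0,$$
where the star denotes the dual cone. If $\dim \sigma = 2i+1$, the
coefficient of $t^i$ gives $g_i(\sigma) = g_i(\sigma^*)$. Hence
$e_l(C^*) = e_l(C)$.

Now let $C$ be the cone over $P$. Iterating Theorem \ref{growth}, we bound
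all $g_l(C)$ with $k \leq l \leq d/2$ by a polynomial in $g_k(C)$ without
constant term. By (\ref{chains}), the same holds for $e_l(C)$, and so for
$g_l(C^*) \leq e_l(C^*) = e_l(C)$. This proves (i).

If $g_k(\sigma) > 0$, then $e_k(\sigma) > 0$ by (\ref{chains}). Extending a
chain by steps of dimension one, we see that $\sigma$ lies on a chain which
contributes to $e_k(C)$. The same is true if $g_k(C/\sigma) > 0$. So there
are at most $(d+2)\,e_k(C)$ such faces, which proves (ii). \hfill $\Box$

\end{document}
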